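\documentclass[12pt,oneside,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,array}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{natbib}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{example}{Example}
\newtheorem{definition}{Definition}
\newtheorem*{khm}{Theorem KHM}
\theoremstyle{remark}
\newtheorem{claim}{Claim}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Correlated Perfect Equilibrium by Linear Programming}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kline, Huang and Man characterize correlated perfect equilibrium (CPE) by a dual condition that is tested one support at a time. We prove a duality theorem that needs no candidate support. In any finite game, one linear program yields a completely mixed perturbation and small bonuses on strategies. The perturbation sustains, in the original game, every non-negligible recommendation of every correlated equilibrium of the game with bonuses. Consequently, an exact CPE can be computed in polynomial time, both in normal form and in every succinct representation of polynomial type with the polynomial expectation property. A restricted form of dual reduction selects a canonical nonempty polytope of CPEs. By contrast, the full set of CPEs of a two-player game can be any simplicial complex, and maximizing welfare over it is NP-hard.\\

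\noindent\textbf{Keywords:} Correlated Equilibrium, Perfection, Dual Reduction, Computational Complexity

\noindent\textbf{JEL classification codes:} C72, C63
\end{abstract}

\maketitle

\section{Introduction}

Much of the appeal of correlated equilibrium \citep{Aumann} comes from its linear structure. Its existence follows from linear duality \citep{HS,NM}, and an equilibrium can be computed in polynomial time even in many games whose payoff tables are too large to write down \citep{PR,JLB}. Correlated equilibria may, however, use weakly dominated strategies. \citet*{KHM}, henceforth KHM, introduce a refinement that excludes them. In a \emph{correlated perfect equilibrium} (CPE), the recommendations that are used stay optimal along a completely mixed sequence converging to the equilibrium. How much of the linear theory survives this refinement?

The main theorem of KHM gives a first answer. It tests a given correlated equilibrium for perfection by a dual condition on its support, and it implies that the CPEs form a finite union of polytopes. It does not say which support to test, or that any equilibrium passes. For existence, KHM invoke the perfect equilibria of \citet{Selten}, which come from a fixed-point theorem and are PPAD-hard to compute \citep{DGP,CDT}. To locate CPEs, they search through product sets of strategies, of which there are exponentially many.

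In this paper, we remove the need for a candidate support. Our main duality result (Theorem~\ref{thm:main}) constructs the perturbation \emph{before} the equilibrium. It pairs the perturbation with small bonuses on strategies, and any correlated equilibrium of the game with bonuses can then be used. This proves that CPEs exist without a fixed-point theorem. It also gives a polynomial-time algorithm for an exact CPE and its supporting sequence (Theorem~\ref{thm:algorithm}). The algorithm covers the whole class of succinct games for which \citet{PR} and \citet{JLB} compute an unrefined correlated equilibrium.

We then settle three further matters. First, the search over product sets can be replaced by an elimination procedure that never backtracks and ends in a canonical nonempty polytope of CPEs (Theorem~\ref{thm:reduction}). This supplies a link between perfection and dual reduction, which KHM ask about. Second, their description of the equilibrium set has a converse. Every simplicial complex is the set of CPEs of a two-player game (Theorem~\ref{thm:universal}), and the sets of CPE payoffs are exactly the nonempty finite unions of polytopes. In particular, the CPEs of a game cannot always be represented by the perfect equilibria of one auxiliary zero-sum game, which answers another of their questions. Third, the algorithm cannot be extended to optimization unless $\mathrm{P}=\mathrm{NP}$ (Theorem~\ref{thm:hard}).

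After a review of related work, Section~\ref{sec:prelim} fixes notation and states the theorem of KHM. Section~\ref{sec:main} contains the duality theorem and the algorithms. Section~\ref{sec:examples} constructs the two families of games behind Theorems~\ref{thm:universal} and~\ref{thm:hard}. The proofs are collected in the Appendix.

\subsection*{Related Literature}

Refinements of correlated equilibrium based on the players' own trembles are studied by \citet{Myerson86}, \citet{DM} and \citet{LQS}, and, in extensive games, by \citet{MG}. These are different concepts from CPE, and we make no claim about their complexity. For the complexity of Selten's concept, see \citet{EHMS}.

We borrow several techniques. The use of stationary distributions of deviation plans (Lemma~\ref{lem:stationary}) comes from \citet{HS}, \citet{NM} and \citet{Myerson97}. Dual reduction and its full version are due to \citet{Myerson97} and are developed by \citet{Viossat}. Running the ellipsoid method on a system known to be infeasible is the idea of \citet{PR}, and extracting pure profiles by conditional expectations is that of \citet{JLB}. Bonuses on a player's own strategies are a familiar perturbation \citep{KM}. The new ingredient is the linear condition \eqref{eq:main}, which ties the bonuses to a completely mixed perturbation.

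Our negative results have counterparts for Nash equilibrium in the universality theorem of \citet{Datta} and the hardness results of \citet{GZ} and \citet{CS}. \citet{LSV} show that every polytope is a set of correlated equilibrium payoffs, and Corollary~\ref{cor:payoffs} is the analogue for CPE. The correlated equilibria of generic games, which appear in Proposition~\ref{prop:generic}, are studied by \citet{Viossat} and \citet{DHP}.

\section{Preliminaries}\label{sec:prelim}

Let $G=(N,(S_i)_{i\in N},(u_i)_{i\in N})$ be a finite game and $S=\prod_i S_i$. We treat the sets $S_i$ as disjoint and write $A=\bigcup_i S_i$ and $m=|A|$. Let $E$ be the set of ordered pairs $(a,b)$ of distinct strategies of the same player, and let $d=|E|$. For a product set $T=\prod_iT_i$, the strategies \emph{of} $T$ are the members of $\bigcup_iT_i$.

For $a,b\in S_i$, the \emph{regret} of $a$ relative to $b$ at a profile $s$ is
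\[
r_{ab}(s)=\begin{cases}u_i(b,s_{-i})-u_i(a,s_{-i})&\text{if }s_i=a,\\0&\text{otherwise.}\end{cases}
\]
For $\mu\in\R^S_+$, put $r_{ab}(\mu)=\sum_s\mu(s)r_{ab}(s)$. We write $\mu(a)$ for the marginal weight of $a$ and $|\mu|$ for the total weight. A strategy $a$ is \emph{obedient} under $\mu$ if $r_{ab}(\mu)\le0$ for all $b$. A correlated equilibrium is a distribution $\rho\in\Delta S$ under which all strategies are obedient. We denote by $S^\rho$ the product set of the strategies with $\rho(a)>0$.

\begin{definition}[\citealp{KHM}]
A distribution $\rho$ is a \emph{correlated perfect equilibrium} if it is the limit of completely mixed distributions $\rho^k$ under each of which every strategy of $S^\rho$ is obedient.
\end{definition}

A \emph{certificate} for a product set $T$ is a strictly positive $\mu\in\R^S$ under which every strategy of $T$ is obedient. A correlated equilibrium $\rho$ is a CPE exactly when $S^\rho$ has a certificate. Indeed, each $\rho^k$ is a certificate, and a certificate $\mu$ gives the supporting sequence $\rho^k\propto\rho+\mu/k$.

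\subsection*{Dual Vectors}

For $\alpha\in\R^E_+$, define the aggregate gain
\[
D_\alpha(s)=\sum_{(a,b)\in E}\alpha_{ab}\,r_{ab}(s),
\]
and extend it linearly to $\R^S$. We call $\alpha$ a \emph{dual vector} if $D_\alpha(s)\ge0$ for all $s\in S$. It is \emph{$T$-restricted} if $\alpha_{ab}=0$ whenever $a$ is not a strategy of $T$. The deviation plans of KHM are obtained by scaling $\alpha$ down and assigning the remaining probability to following the recommendation. In this notation, their main result reads as follows.

\begin{khm}[\citealp{KHM}, Theorem~1]
A correlated equilibrium $\rho$ is a CPE if and only if $D_\alpha\equiv0$ for every $S^\rho$-restricted dual vector $\alpha$.
\end{khm}

We regard $\alpha$ as the transition rates of a continuous-time Markov chain on each $S_i$. Its \emph{arcs} are the pairs with $\alpha_{ab}>0$. A strategy $a$ is \emph{recurrent} if it can be reached from every strategy that can be reached from $a$, and is \emph{transient} otherwise. The marginals of a distribution $x\in\Delta S$ are \emph{stationary} for $\alpha$ if
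\begin{equation}\label{eq:stationary}
\sum_{(a,b)\in E}x(a)\,\alpha_{ab}\,[f(a)-f(b)]=0\qquad\text{for all }f\in\R^A.
\end{equation}
We will use two standard facts.

\begin{lemma}\label{lem:stationary}
For every $\alpha\in\R_+^E$, there is a product distribution $x$ such that $D_\alpha(x)=0$ and $x(a)>0$ for every recurrent $a$. For rational $\alpha$, it can be computed in polynomial time. In particular, a dual vector without transient strategies satisfies $D_\alpha\equiv0$.
\end{lemma}

\begin{lemma}\label{lem:hitting}
For every $\alpha\in\R_+^E$, there is an $f\in\R^A$ that vanishes on the recurrent strategies and such that $\sum_b\alpha_{ab}[f(a)-f(b)]$ equals $1$ for transient $a$ and $0$ for recurrent $a$.
\end{lemma}

\section{A Support-Free Duality for Correlated Perfect Equilibrium}\label{sec:main}

The difficulty in constructing a CPE is a circularity. The equilibrium determines which strategies the perturbation must keep obedient, while the available perturbations determine which strategies the equilibrium may use. We break the circle with bonuses. For $h\in\R^A$, let $G^h$ be the game with payoffs $u_i(s)+h(s_i)$. A distribution $\lambda$ is a correlated equilibrium of $G^h$ if and only if
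\begin{equation}\label{eq:bonus}
r_{ab}(\lambda)\le-\lambda(a)\,[h(b)-h(a)]\qquad\text{for all }(a,b)\in E,
\end{equation}
where $r_{ab}$ continues to denote regret in $G$.

\begin{theorem}\label{thm:main}
For every finite game and every $\eps\in(0,1)$, there are a strictly positive $\mu\in\R^S$ and a bonus $h\in\R^A$, with $|\mu|\le\eps$ and $\|h\|_\infty\le\eps$, such that
\begin{equation}\label{eq:main}
r_{ab}(\mu)\le\theta\,[h(b)-h(a)]\qquad\text{for all }(a,b)\in E\text{ and all }\theta\in[\eps,1].
\end{equation}
For any such pair and \emph{any} correlated equilibrium $\lambda$ of $G^h$, every strategy with $\lambda(a)\ge\eps$ is obedient in $G$ under $\lambda+\mu$.
\end{theorem}

In words, the perturbation may tempt a player toward a strategy with a higher bonus, but only by an $\eps$-fraction of the difference in bonuses. It must also deter a move to a strategy with a lower bonus by the full difference. The slack in \eqref{eq:bonus} then absorbs the temptations created by $\mu$, and the slack in \eqref{eq:main} absorbs those created by removing the bonuses. Since \eqref{eq:main} need only be checked at $\theta=\eps$ and $\theta=1$, it is a finite linear system in $(\mu,h)$. The range of $\theta$ cannot in general include $0$, because $\mu$ would then be proportional to a completely mixed correlated equilibrium.

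\begin{corollary}\label{cor:existence}
Let $\eps_k\to0$, let $(\mu^k,h^k)$ be as in Theorem~\ref{thm:main} for $\eps_k$, and let $\lambda^k$ be any correlated equilibrium of $G^{h^k}$. Every limit point of $(\lambda^k)$ is a CPE of $G$.
\end{corollary}

Together with the existence proof of \citet{HS}, this derives the existence of CPEs from linear duality and compactness.

\subsection*{Exact Computation}

A single small $\eps$ is in fact enough. Following \citet{PR}, a representation of games has \emph{polynomial type} if $m$ is polynomially bounded in the length of the description. It has the \emph{polynomial expectation property} if the expected payoffs under a rational product distribution can be computed exactly in polynomial time. The normal form with rational payoffs has both properties. So do graphical, polymatrix and congestion games with explicitly listed strategies, in which $|S|$ may be exponential in the length of the description.

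\begin{theorem}\label{thm:algorithm}
For every representation of polynomial type with the polynomial expectation property, a deterministic polynomial-time algorithm computes
\begin{enumerate}
\item[(i)] an exact rational CPE $\rho$ supported on at most $d+1$ profiles; and
\item[(ii)] a rational certificate for $S^\rho$, given as a positive multiple of the uniform distribution plus nonnegative weights on polynomially many profiles.
\end{enumerate}
For a game in normal form, three linear programs suffice.
\end{theorem}

The first program finds $(\mu,h)$, and the second finds a correlated equilibrium $\lambda$ of $G^h$. The third finds a correlated equilibrium of $G$ that uses only strategies with $\lambda(a)\ge\eps$.

\subsection*{Restricted Dual Reduction}

The output of this algorithm depends on which solutions of the linear programs are chosen. We next describe a selection that depends only on the game.

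The $T$-restricted dual vectors form a convex cone, so one of them contains the arcs of all the others. We call such a vector \emph{full}. One is found by maximizing $\sum_{e\in E}\min\{\alpha_e,1\}$ over the cone, which is a linear program. Start from $T^0=S$. In round $j\ge1$, take a full $T^{j-1}$-restricted dual vector $\alpha^j$, and delete its transient strategies from $T^{j-1}$ to obtain $T^j$. Stop at the first round $k$ in which nothing is deleted, and put $S^*=T^k$. Full vectors have the same arcs, so $S^*$ does not depend on the choices made. Note that each $\alpha^j$ must have nonnegative gain on all of $S$, including the profiles that contain deleted strategies.

Recall that the \emph{dual reduction} of $G$ by a dual vector $\alpha$ gives each player one pure strategy for each of her recurrent classes, namely the stationary distribution on that class. By \citet[Theorem~1]{Myerson97}, every correlated equilibrium of the reduced game induces a correlated equilibrium of $G$.

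\begin{theorem}\label{thm:reduction}
The procedure stops within $m$ rounds. The correlated equilibria supported on $S^*$ form a nonempty polytope, and each of them is a CPE. Moreover, for $t>0$, let $\rho^t$ be induced by any correlated equilibrium of the dual reduction of $G$ by the full dual vector
\[
\alpha(t)=\sum_{j=1}^k t^{k-j}\alpha^j .
\]
Then every limit point of $\rho^t$ as $t\to0$ belongs to this polytope.
\end{theorem}

Passing to the limit is necessary. Take a $2\times2$ game whose second column is strictly dominated. Suppose that the rows tie against the first column and that the first row is strictly better against the second column. A large enough rate from the second column to the first offsets any loss from switching rows, so every full dual vector has both arcs between the rows. Every full dual reduction therefore gives positive weight to the weakly dominated row, and none induces a CPE.

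The same two lemmas show that the test in Theorem~KHM can fail only in nongeneric games, as is the case for perfection of Nash equilibria \citep{vD}.

\begin{proposition}\label{prop:generic}
Fix $N$ and $S$. Outside a closed set of payoffs of Lebesgue measure zero, every correlated equilibrium is a CPE.
\end{proposition}

\subsection*{An Illustrative Example}

Figure~\ref{fig:dm} shows the game of \citet{DM} on which KHM illustrate their search, together with a perturbation $\mu$.

\begin{figure}[htbp]
\[
\begin{array}{c|ccc}
 &x_2&y_2&z_2\\\hline
x_1&0,0&0,0&0,0\\
y_1&0,0&1,-2&-2,1\\
z_1&0,0&-2,1&1,-2
\end{array}
\qquad\qquad
\begin{array}{c|ccc}
 &x_2&y_2&z_2\\\hline
x_1&1&1&1\\
y_1&1&\eps&\eps\\
z_1&1&\eps&\eps
\end{array}
\]
\caption{Payoffs (left) and the perturbation $\mu$ before scaling (right).}
\label{fig:dm}
\end{figure}

Under $\mu$, the regret of $x_i$ relative to $y_i$ or $z_i$ is $-1$. The regret of $y_i$ or $z_i$ relative to $x_i$ is $\eps$, and the remaining regrets are zero. Hence \eqref{eq:main} holds with $h(x_i)=1$ and $h(y_i)=h(z_i)=0$, and it continues to hold when $\mu$ and $h$ are scaled down together. In $G^h$, switching both players to $x_i$ has a positive aggregate gain at every profile other than $(x_1,x_2)$. That profile is thus the only correlated equilibrium of $G^h$, and Corollary~\ref{cor:existence} shows that it is a CPE.

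\section{Examples}\label{sec:examples}

We now turn from finding one CPE to describing all of them. Two families of two-player games show that the results of Section~\ref{sec:main} do not extend to the whole set.

\subsection*{The Shape of the Equilibrium Set}

A \emph{simplicial complex} on $V=\{0,\dots,n\}$ is a family $K$ of subsets of $V$ that contains all singletons and is closed under taking subsets. Its realization is $|K|=\{p\in\Delta V:\operatorname{supp}p\in K\}$.

\begin{example}\label{eg:complex}
Let $(M_j)_{j\in J}$ list the minimal subsets of $V$ that do not belong to $K$. Call $\eta_j=\min M_j$ the \emph{hub} of $M_j$, and call its other elements \emph{spokes}. Thus $0$ is never a spoke. If $K$ contains every subset, take $J$ to be a singleton, with no hub and no spokes.

Each player has the \emph{main} strategies $(k,j,\sigma)\in V\times J\times\{\pm1\}$, and we call $k$ the \emph{block} of such a strategy. Define
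\[
g(k,l)=\begin{cases}0&\text{if }k\in\{0,l\},\\-1&\text{otherwise,}\end{cases}
\qquad
q_j(k,l)=\begin{cases}1&\text{if }k=l,\\3&\text{if $k$ is a spoke of $M_j$ and }l=\eta_j,\\0&\text{otherwise.}\end{cases}
\]
When row $a=(k,j,\sigma)$ meets column $c=(l,j',\tau)$, the payoffs are
\[
u_1=g(k,l)+Z(a,c),\qquad u_2=g(l,k)-Z(a,c),
\]
where $Z(a,c)=\mathbf 1[j=j']\,\bigl(1+q_j(k,l)\sigma\tau\bigr)$.

In addition, there is an \emph{extra} row labelled $(k,j)$ for every pair in $V\times J$. There is an extra column labelled $(k,j)$ whenever $k$ is not a spoke of $M_j$. An extra strategy always pays its user $-6$, so it is strictly dominated. Against an extra strategy, the main strategy $(k,j,\sigma)$ earns $1$ if the label is $(k,j)$, and $0$ otherwise.

Let $x^k$ be the uniform distribution on block $k$, and let $\pi^k=x^k\otimes x^k$.
\end{example}

\begin{theorem}\label{thm:universal}
In Example~\ref{eg:complex}, the correlated equilibria are the mixtures $\sum_kp_k\pi^k$ with $p\in\Delta V$. Such a mixture is a CPE if and only if $p\in|K|$. Hence every finite simplicial complex is affinely isomorphic to the set of CPEs of a two-player game.
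\end{theorem}

Intuitively, under a completely mixed perturbation, the rows of a spoke need their signs to be correlated with those of the hub's columns. The hub's columns tolerate this only if an unused spoke supplies the opposite correlation. The blocks in $M_j$ therefore conflict exactly when all of them are used.

The equilibrium set can be exponentially complicated. If the sets $M_j$ are $\ell$ disjoint pairs covering $V$, the game has $O(\ell^2)$ strategies and $K$ has $2^\ell$ maximal faces. No convex subset of $|K|$ contains the barycenters of two of them, so any list of convex pieces has at least $2^\ell$ entries. Theorem~\ref{thm:universal} also has the following consequences.

\begin{corollary}\label{cor:payoffs}
Let $|N|\ge2$. A subset of $\R^N$ is the set of CPE payoffs of a finite game if and only if it is a nonempty finite union of polytopes.
\end{corollary}

\begin{corollary}\label{cor:zerosum}
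There is a two-player game with exactly two CPEs. Its set of CPEs is not a continuous image of the set of perfect equilibria of any finite two-player zero-sum game.
\end{corollary}

\subsection*{Optimal Equilibria}

In \emph{monotone 3SAT}, each clause has at most three literals, which are either all positive or all negative. Deciding satisfiability is NP-complete \citep[Problem~LO2]{GJ}. The next game encodes this problem, using a variant of the game in Figure~\ref{fig:dm} for each variable.

\begin{example}\label{eg:sat}
Fix a monotone formula with variables $v=1,\dots,n$. Player $i\in\{1,2\}$ has strategies $o_i$ and $*_i$, and \emph{variable strategies} $(v,\sigma)_i$ for $\sigma=\pm1$. Let $\mathcal H_1$ consist of $\{*_1\}$ and of the sets $\{(v,\sigma_v)_1:v\in C\}$, one for each positive clause $C$ and each choice of signs $(\sigma_v)_{v\in C}$. Define $\mathcal H_2$ in the same way from player 2's strategies and the negative clauses. Player $i$ also has a \emph{test} $t_H$ for each $H\in\mathcal H_{-i}$.

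Listing a player's own strategy first and her opponent's strategy $c$ second, the payoffs are
\begin{align*}
u_i(o_i,c)&=0,\\
u_i(*_i,c)&=\mathbf 1[c=*_{-i}]-4\cdot\mathbf 1[c=o_{-i}],\\
u_i(t_H,c)&=u_i(*_i,c)+1-(2n+2)\cdot\mathbf 1[c\in H].
\end{align*}
When $(v,\sigma)_1$ meets $(v,\tau)_2$, player 1 earns $-1+2\sigma\tau$ and player 2 earns $-1-2\sigma\tau$. In all other cases a variable strategy earns $0$.
\end{example}

\begin{theorem}\label{thm:hard}
In Example~\ref{eg:sat}, some CPE uses $*_1$ if and only if the formula is satisfiable. For two-player games in normal form, it is NP-complete to decide whether some CPE uses a given strategy, and whether some CPE attains a given sum of payoffs. With positive payoffs, the largest such sum is NP-hard to approximate within any constant factor.
\end{theorem}

\section{Conclusion}

Correlated perfection preserves the linear theory of correlated equilibrium as far as finding one equilibrium is concerned. Existence follows from duality, exact computation is possible in the standard class of succinct games, and a variant of dual reduction gives a canonical selection. The full set of CPEs, on the other hand, can have the shape of any simplicial complex, and optimizing over it is NP-hard.

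Two questions remain open here. Theorem~KHM implies that the set of CPEs is a union of faces of the correlated equilibrium polytope. We realize every nonempty union of faces of a simplex, but we do not know whether the simplex can be replaced by an arbitrary polytope. We also do not know whether a CPE that is acceptable in the sense of \citet{Myerson86} can always be found in polynomial time.

\newpage
\appendix
\section{Omitted Proofs}

\begin{proof}[Proof of Lemma~\ref{lem:stationary}]
Each recurrent class carries a unique stationary distribution. It is positive on the class and is found by solving a linear system. Let $x_i$ be the average of these distributions over the classes in $S_i$, and let $x$ be the product of the $x_i$. For any product distribution and $a,b\in S_i$,
\begin{equation}\label{eq:product}
r_{ab}(x)=x(a)\,[u_i(b,x_{-i})-u_i(a,x_{-i})].
\end{equation}
Hence \eqref{eq:stationary}, with $f(a)=u_i(a,x_{-i})$ for $a\in S_i$, gives $D_\alpha(x)=0$. If no strategy is transient, then $x$ is completely mixed, so $D_\alpha\ge0$ forces $D_\alpha\equiv0$.
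\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:hitting}]
Let $f(a)$ be the expected time that the chain started at $a$ takes to reach a recurrent strategy. It is finite because the chain is finite. For transient $a$, conditioning on the first jump gives $f(a)=\bigl(1+\sum_b\alpha_{ab}f(b)\bigr)/\sum_b\alpha_{ab}$, as required. Arcs from a recurrent strategy lead only to recurrent strategies, where $f=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\nu$ be the uniform distribution on $S$. For $Q\subseteq S$, consider the following system in $w\in\R_+^Q$ and $h\in\R^A$:
\begin{equation}\tag{$\mathrm P_Q$}
r_{ab}(\nu)+\sum_{s\in Q}w(s)\,r_{ab}(s)\le\theta\,[h(b)-h(a)],\qquad (a,b)\in E,\quad\theta\in\{\eps,1\}.
\end{equation}
Attach multipliers $\beta_{ab}$ to the inequalities with $\theta=\eps$ and $\gamma_{ab}$ to those with $\theta=1$. By Farkas' Lemma, $(\mathrm P_Q)$ is infeasible if and only if some $\beta,\gamma\in\R_+^E$ satisfy
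\begin{equation}\tag{$\mathrm D_Q$}
\begin{aligned}
\sum_b(\eps\beta_{ab}+\gamma_{ab})&=\sum_b(\eps\beta_{ba}+\gamma_{ba})&&\text{for all }a\in A,\\
D_{\beta+\gamma}(s)&\ge0&&\text{for all }s\in Q,\\
D_{\beta+\gamma}(\nu)&\ge1.
\end{aligned}
\end{equation}
The three lines come from the free variables $h$, the nonnegative variables $w$ and the constant terms, respectively.

The first line says that $\eps\beta+\gamma$ is a nonnegative circulation, so each of its arcs lies on a directed cycle. Because $\eps>0$, the vector $\alpha=\beta+\gamma$ has the same arcs. Thus $\alpha$ has no transient strategy. If $Q=S$, the second line makes $\alpha$ a dual vector, and Lemma~\ref{lem:stationary} gives $D_\alpha\equiv0$. This contradicts the third line.

Hence $(\mathrm P_S)$ has a solution. Put $\mu=\nu+w$. Then \eqref{eq:main} holds at both endpoints of $[\eps,1]$, and so on the whole interval. Multiplying $(\mu,h)$ by a small positive number gives the required bounds.

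Finally, let $\lambda$ be a correlated equilibrium of $G^h$ with $\lambda(a)\ge\eps$. Adding \eqref{eq:bonus} to \eqref{eq:main} with $\theta=\lambda(a)$ yields $r_{ab}(\lambda+\mu)\le0$ for every $b$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:existence}]
Pass to a subsequence with $\lambda^k\to\rho$. The normalizations of $\lambda^k+\mu^k$ are completely mixed and converge to $\rho$. For large $k$, every strategy $a$ of $S^\rho$ has $\lambda^k(a)\ge\eps_k$, and so is obedient under them.
\end{proof}

For Theorem~\ref{thm:algorithm}, we use the ellipsoid method in the following form.

\begin{lemma}[\citealp{GLS}, Theorem~6.4.1]\label{lem:ellipsoid}
Consider a system of rational linear inequalities, each of encoding length at most $L$. Suppose that an oracle, given a rational point, either confirms that it is feasible or returns an inequality of the system that it violates. Then feasibility can be decided deterministically in oracle time polynomial in $L$ and the number of variables.
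\end{lemma}

If the system is infeasible, so is the subsystem of the polynomially many inequalities returned during the run. Indeed, the same oracle answers are valid for that subsystem, so the algorithm reaches the same verdict on it.

The polynomial expectation property bounds the encoding length of every payoff. We can therefore compute an integer $B\ge1$, of polynomial length, that bounds in absolute value the numerators and denominators of all the $r_{ab}(s)$. Put
\[
\kappa=\frac1{(d+1)!\,B^{(d+1)(d+2)}} .
\]

\begin{claim}\label{claim:round}
Suppose that a distribution with support $Q$ has all regrets smaller than $\kappa$. Then a linear program with $|Q|+d+1$ variables finds a correlated equilibrium supported on at most $d+1$ profiles of $Q$.
\end{claim}

\begin{proof}
Minimize $z$ over nonnegative $\rho\in\R^Q$, $y\in\R^E$ and $z\in\R$, subject to $|\rho|=1$ and $r_e(\rho)+y_e-z=0$ for all $e\in E$. The value is smaller than $\kappa$ by assumption. There are $d+1$ independent equations, so an optimal basic solution has at most $d+1$ nonzero entries.

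By Cramer's rule, its entry $z$ is either zero or a ratio of two nonzero determinants of order $d+1$. The entries of these determinants have numerators and denominators bounded by $B$. Each determinant therefore lies between $B^{-(d+1)^2}$ and $(d+1)!\,B^{d+1}$ in absolute value. A nonzero $z$ would be at least $\kappa$, so $z=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:algorithm}]
Set $\eps=\kappa/(8mB)$, which has polynomial length. By \eqref{eq:product}, regrets under rational product distributions can be computed in polynomial time.

\emph{Step 1: the perturbation and the bonus.} We construct an oracle for the infeasible system $(\mathrm D_S)$. Given rational $(\beta,\gamma)$, check nonnegativity and the first and third lines, and return a violated inequality if there is one. Otherwise $\alpha=\beta+\gamma$ has no transient strategy, and Lemma~\ref{lem:stationary} gives a completely mixed product distribution $x$ with $D_\alpha(x)=0$. Let
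\[
\xi=\prod_{i\in N}\min_{a\in S_i}x(a)>0,\qquad\phi=x-\xi\nu .
\]
Then $\phi\ge0$ and $D_\alpha(\phi)\le-\xi<0$.

For a partial profile $(s_1,\dots,s_j)$, let $\Phi(s_1,\dots,s_j)$ be the sum of $\phi(s)D_\alpha(s)$ over its completions. This number can be computed in polynomial time, because conditioning $x$ or $\nu$ on a partial profile gives a product distribution. The value of $\Phi$ at the empty profile is negative, and each value is the sum of the values at its one-step extensions. We can thus fix the players' strategies one at a time while keeping $\Phi$ negative. The resulting profile has $\phi(s)D_\alpha(s)<0$, hence $D_\alpha(s)<0$, and the oracle returns the inequality indexed by $s$.

By Lemma~\ref{lem:ellipsoid}, we obtain a set $Q$ of polynomial size for which $(\mathrm D_Q)$ is infeasible. Then $(\mathrm P_Q)$ is feasible and has polynomial size. Solving it and scaling gives a rational pair $(\mu,h)$ as in Theorem~\ref{thm:main}, where $\mu$ is a positive multiple of $\nu$ plus nonnegative weights on $Q$.

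\emph{Step 2: an equilibrium with bonuses.} We compute a correlated equilibrium $\lambda$ of $G^h$ with polynomial support by the method of \citet{JLB}. Explicitly, write $D^h_\alpha$ for the aggregate gain in $G^h$, and consider the system $\alpha\ge0$, $D^h_\alpha(s)\ge1$ for all $s$. Given $\alpha\ge0$, Lemma~\ref{lem:stationary} supplies a product distribution $x$ with $D^h_\alpha(x)=0$. Fixing strategies one at a time, while keeping the conditional expectation nonpositive, yields a profile with $D_\alpha^h(s)\le0$. Lemma~\ref{lem:ellipsoid} then gives an infeasible subsystem of polynomial size. By Farkas' Lemma, the profiles in that subsystem support a correlated equilibrium $\lambda$ of $G^h$, which a linear program finds.

\emph{Step 3: rounding.} Let $T$ be the product set of the strategies with $\lambda(a)\ge\eps$. By Theorem~\ref{thm:main}, $\lambda+\mu$ is a certificate for $T$, and it has the form stated in (ii). The profiles outside $T$ have total $\lambda$-probability at most $m\eps\le1/2$. Also, \eqref{eq:bonus} gives $r_{ab}(\lambda)\le2\eps$. The conditional distribution $\lambda'=\lambda(\cdot\mid T)$ therefore satisfies
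\[
r_{ab}(\lambda')\le2\,(2\eps+m\eps B)\le6mB\eps<\kappa\qquad\text{for all }(a,b)\in E.
\]
Claim~\ref{claim:round} now yields a correlated equilibrium $\rho$ of $G$ supported on at most $d+1$ profiles of $T$. Since $S^\rho\subseteq T$, the vector $\lambda+\mu$ is a certificate for $S^\rho$, and $\rho$ is a CPE.

In normal form we may use all of $S$ in Steps 1 and 2, so each step is one linear program.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:reduction}]
Since $\alpha^{j+1}$ is also $T^{j-1}$-restricted, its arcs are arcs of $\alpha^j$. We show by induction that $T^{j-1}$ is nonempty and that both ends of every arc of $\alpha^j$ are strategies of $T^{j-1}$. This is clear for $j=1$. If it holds for $j$, then each $T_i^{j-1}$ is closed under $\alpha^j$ and so contains a recurrent strategy. Hence $T^j$ is nonempty. An arc of $\alpha^{j+1}$ is an arc of $\alpha^j$ that starts at a recurrent strategy of $T^{j-1}$. It therefore ends at one as well, which completes the induction. Every round but the last deletes a strategy, so $k\le m$.

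Strategies outside $T^{j-1}$ have no outgoing arcs in $\alpha^j$. The transient strategies of $\alpha^j$ thus form exactly the set $R^j$ deleted in round $j$, and $\alpha^k$ has none. Let $\alpha$ be any $S^*$-restricted dual vector. As $S^*=T^{k-1}$, the dual vector $\alpha+\alpha^k$ has the same arcs as $\alpha^k$. Lemma~\ref{lem:stationary} gives $0\le D_\alpha\le D_{\alpha+\alpha^k}\equiv0$. By Theorem~KHM, every correlated equilibrium supported on $S^*$ is a CPE.

It remains to prove the statement on limit points, which also implies nonemptiness. The vector $\alpha(t)$ is a dual vector with the same arcs as $\alpha^1$. Each $\rho^t$ is a correlated equilibrium of $G$ whose marginals are mixtures of stationary distributions, and hence are stationary for $\alpha(t)$. Fix $j$, and let $f$ be given by Lemma~\ref{lem:hitting} for $\alpha^j$. By \eqref{eq:stationary},
\[
\sum_{l=1}^kt^{k-l}\sum_{(a,b)\in E}\rho^t(a)\,\alpha^l_{ab}\,[f(a)-f(b)]=0 .
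\]
The terms with $l>j$ vanish, because their arcs join strategies of $T^j$, on which $f=0$. The term with $l=j$ equals $t^{k-j}\sum_{a\in R^j}\rho^t(a)$. The terms with $l<j$ are $O(t^{k-j+1})$. Thus $\sum_{a\in R^j}\rho^t(a)=O(t)$ for every $j$, and every limit point is a correlated equilibrium supported on $S^*$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:generic}]
Let $C(G)$ be the set of strategies used in some correlated equilibrium of $G$. For each $a$, the payoffs for which $a\in C(G)$ form a semialgebraic set, by the Tarski--Seidenberg theorem. The boundary of such a set is closed and has measure zero. Outside the union of these boundaries, $C$ is locally constant.

Take a game at which $C$ is locally constant, a correlated equilibrium $\rho$, and an $S^\rho$-restricted dual vector $\alpha$. Let $f$ be as in Lemma~\ref{lem:hitting}. For $t>0$, the aggregate gain of $\alpha$ in $G^{-tf}$ is
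\[
D_\alpha(s)+t\cdot\bigl|\{i:s_i\text{ is transient}\}\bigr|.
\]
Its expectation is nonpositive under any correlated equilibrium of $G^{-tf}$, so $C(G^{-tf})$ contains no transient strategy. But a transient strategy has an outgoing arc, so it is a strategy of $S^\rho$. It would then belong to $C(G)$, which equals $C(G^{-tf})$ for small $t$. Hence no strategy is transient, and Lemma~\ref{lem:stationary} and Theorem~KHM show that $\rho$ is a CPE.
\end{proof}

\section{Omitted Details in Examples~\ref{eg:complex} and~\ref{eg:sat}}

\begin{proof}[Proof of Theorem~\ref{thm:universal}]
\emph{Step 1: correlated equilibria.} Averaging over signs gives
\[
Z(a,x^l)=Z(x^k,c)=1/|J|
\]
for all main strategies $a,c$ and all blocks $k,l$. For either player, the best responses to $x^k$ are therefore exactly the strategies in blocks $0$ and $k$. So each $\pi^k$ is a Nash equilibrium, and their mixtures are correlated equilibria.

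Conversely, let $\rho$ be a correlated equilibrium. It uses no extra strategy. By always playing $x^0$, the players would earn $1/|J|$ and $-1/|J|$, so the expectation of $u_1+u_2=g(k,l)+g(l,k)$ is nonnegative. This sum is zero when $k=l$ and negative otherwise. Hence the two recommendations always lie in the same block. Within a block, $u_1(a,c)=-u_2(a,c)=2\cdot\mathbf 1[a=c]$. Obedience of row $a$ relative to row $c$, and of column $c$ relative to column $a$, gives
\[
\rho(a,a)\ge\rho(a,c)\ge\rho(c,c).
\]
This holds for all $a,c$ in the block, so $\rho$ is constant there. Thus $\rho=\sum_kp_k\pi^k$ for a unique $p\in\Delta V$. Write $F=\operatorname{supp}p$.

\emph{Step 2: if $F\notin K$, then $\rho$ is not a CPE.} Choose $j$ with $M_j\subseteq F$, and let $R=\{(k,j,\sigma):k\in M_j,\ \sigma=\pm1\}$. A \emph{flip} is a deviation that changes only the sign. Let $\alpha$ put weight $1/2$ on each of the following arcs:
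\begin{itemize}
\item the flip of every column in $R$;
\item the flip of each row $(\eta_j,j,\sigma)$;
\item the two arcs from row $(k,j,\sigma)$ to the rows $(0,j,\pm1)$, for every spoke $k$ of $M_j$ and each $\sigma$.
\end{itemize}
All these arcs start at strategies of $S^\rho$.

Consider a profile $(a,c)$ of main strategies in blocks $k$ and $l$, and let $y$ be the term of $Z(a,c)$ that contains the signs. If $c\in R$, player 2 gains $y$. If $a\in R$, player 1 gains $-y$ when $k$ is the hub and $-y-g(k,l)$ when $k$ is a spoke. By the definition of $q$, if $y\ne0$ then $a\in R$ exactly when $c\in R$. The terms in $y$ therefore cancel. We are left with $D_\alpha(a,c)=-g(k,l)\ge0$ if $a\in R$ and $k$ is a spoke, and $D_\alpha(a,c)=0$ otherwise. In the first case the gain is $1$ when $l=\eta_j$.

Against an extra strategy, flips change nothing. For a spoke $k$, the row $(k,j,\sigma)$ earns $0$ against every extra column, while $(0,j,\pm1)$ earns at least $0$. So $\alpha$ is a dual vector with $D_\alpha\not\equiv0$, and Theorem~KHM shows that $\rho$ is not a CPE.

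\emph{Step 3: if $F\in K$, then $\rho$ is a CPE.} Call $(k,j,\sigma)$ a \emph{spoke row} if $k$ is a spoke of $M_j$, and call $(\eta_j,j,\tau)$ a \emph{hub column}. Define four measures.
\begin{itemize}
\item $\mu^0$ puts weight $1$ on every profile.
\item $\mu^1$ is $\sum_k\pi^k$, plus weight $1$ on the profile $((k,j,\sigma),(\eta_j,j,\sigma))$ for each spoke row $(k,j,\sigma)$.
\item For each $j$ with $\eta_j\in F$, choose a spoke $k_j$ of $M_j$ outside $F$, which exists because $M_j\not\subseteq F$. The measure $\mu^2$ puts weight $1$ on $((k_j,j,-\tau),(\eta_j,j,\tau))$ for these $j$ and for $\tau=\pm1$.
\item $\mu^3$ puts weight $1$ on each profile in which a main strategy $(k,j,\sigma)$ meets an extra strategy labelled $(k,j)$.
\end{itemize}
We claim that $\mu^0+W\mu^1+W^2\mu^2+W^3\mu^3$ is a certificate for $S^\rho$ when $W$ is large. Let $a$ be a strategy whose block is in $F$.

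Suppose first that $a=(k,j,\sigma)$ is a spoke row. It has no weight under $\mu^2$ or $\mu^3$. Against $(\eta_j,j,\sigma)$ it earns $3$, as do the rows $(k',j,\sigma)$ for the other spokes $k'$, while every other row earns at most $2$. Against $x^k$ it is a best response, and it is strictly better than those rows because $k'\notin\{0,k\}$. All its regrets under $\mu^1$ are therefore negative, and it is obedient for large $W$.

Now suppose that $a$ is not a spoke row. Under $\mu^3$, its flip has zero regret and every other deviation has negative regret, so only the flip needs checking. If $a$ is a hub column, the flip has regret $-6$ under $\mu^2$, which suffices. Otherwise, $a$ has no weight under $\mu^2$ or under $\mu^1-\sum_k\pi^k$. Its flip has zero regret under $\mu^0$ and under each $\pi^k$, because the opponent's signs are balanced. So the total regret of the flip is zero. This proves the claim.
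\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:payoffs}]
The set of CPEs is nonempty. It is the union, over the product sets that have a certificate, of the polytopes of correlated equilibria supported on them. Since payoffs are linear, the condition is necessary.

For sufficiency, let $K$ be a disjoint union of simplices, one for each of the given polytopes. Label the vertices $k$ of each simplex by the vertices $y^k$ of its polytope. In Example~\ref{eg:complex}, add to each player's payoff a term that depends only on the opponent's strategy, chosen so that $\pi^k$ pays $(y_1^k,y_2^k)$. Give each further player $i$ a single strategy, and pay her $y_i^k$ when the row lies in block $k$. No regret changes, so the set of CPE payoffs is $\{\sum_kp_ky^k:p\in|K|\}$, which is the given union.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:zerosum}]
Take $K$ to consist of two isolated vertices. It suffices to show that the perfect equilibria of a finite two-player zero-sum game form a connected set. With two players, an equilibrium is perfect exactly when neither mixed strategy is weakly dominated \citep[Theorem~3.2.2]{vD}. The set in question is thus the product of the players' sets of undominated optimal strategies.

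A strategy that weakly dominates an optimal strategy is itself optimal. A player's undominated optimal strategies are therefore the Pareto-efficient points of her polytope $O$ of optimal strategies, where the objectives are her payoffs against the opponent's pure strategies. These points are exactly the maximizers over $O$ of strictly positive weighted sums of the objectives \citep{Isermann}. The set of maximizers is nonempty, convex and upper hemicontinuous in the weights, and the weights range over a connected set. The union of the sets of maximizers is therefore connected.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
Suppose that a CPE $\rho$ uses $*_1$. For $H\in\mathcal H_2$, obedience relative to $t_H$ gives
\[
\rho(*_1)\le(2n+2)\sum_{c\in H}\rho(*_1,c).
\]
Hence every set in $\mathcal H_2$ contains a used strategy. In particular $*_2$ is used, so the same holds for $\mathcal H_1$.

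Say that player $i$ \emph{holds} $v$ if both strategies $(v,\pm1)_i$ are used. Every positive clause contains a variable held by player 1, since otherwise choosing an unused sign for each of its variables would give a set in $\mathcal H_1$ with no used strategy. Likewise, every negative clause contains a variable held by player 2. If both players held $v$, then weight $1$ on the four arcs from $(v,\pm1)_i$ to $o_i$ would define an $S^\rho$-restricted dual vector. Its gain is $2$ when both players choose a strategy for $v$, and $0$ elsewhere, contradicting Theorem~KHM. Setting true exactly the variables held by player 1 therefore satisfies the formula.

Conversely, fix a satisfying assignment. Let
\[
L_1=\{(v,\pm1)_1:v\text{ true}\},\qquad L_2=\{(v,\pm1)_2:v\text{ false}\}.
\]
Let $\lambda$ put weight $n+1$ on $(o_1,o_2)$, weight $1$ on $(*_1,*_2)$, and weight $1$ on each profile in which a member of $L_i$ meets $o_{-i}$ or $*_{-i}$. Its total weight is $5n+2$. The table gives the $\lambda$-weighted payoff of each action after each recommendation. The last entry of its first row uses the fact that every $H\in\mathcal H_{-i}$ meets $\{*_{-i}\}\cup L_{-i}$.
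\[
\begin{array}{c|cccc}
\text{recommendation}&*_i&o_i&\text{variable strategy}&\text{test}\\\hline
*_i&1&0&\le0&\le0\\
o_i&-4(n+1)&0&\le0&\le-n-3\\
\text{member of }L_i&-3&0&0&\le-1
\end{array}
\]
Thus $\rho=\lambda/|\lambda|$ is a correlated equilibrium. The only deviations from used strategies that may have zero regret go from $\{o_i\}\cup L_i$ to $o_i$ or to a variable strategy.

Let $\mu^0$ put weight $1$ on every profile. Let $\mu^1$ put weight $1$ on $((v,\sigma)_1,(v,\sigma)_2)$ for true $v$ and on $((v,-\sigma)_1,(v,\sigma)_2)$ for false $v$, for both signs $\sigma$. Under $\mu^1$, following a recommendation in $L_i$ earns $1$, while switching to $o_i$ or to another variable strategy earns at most $0$. The strategy $o_i$ has no weight under $\mu^1$, and under $\mu^0$ its regret relative to any variable strategy is $-2$. It follows that $\mu^0+W\mu^1+W^2\lambda$ is a certificate for $S^\rho$ when $W$ is large. So $\rho$ is a CPE, and $\rho(*_1)\ge1/(5n+2)$.

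The game has polynomial size, which proves hardness of the first decision problem. For the sum of payoffs, add a constant so that all payoffs lie in $[1,U]$ with $U=O(n)$. Then add $M$ to player 2's payoff whenever player 1 chooses $*_1$. No regret changes. The largest sum of CPE payoffs is at least $M/(5n+2)$ if the formula is satisfiable, and at most $2U$ otherwise. Choosing $M$ to be a large enough constant multiple of $(5n+2)U$ makes the ratio exceed any given constant.

Finally, both decision problems are in NP. One guesses a product set $T$, checks by linear programming that some $\mu\ge1$ makes its strategies obedient, and maximizes the relevant linear objective over the correlated equilibria supported on $T$.
\end{proof}

\end{document}
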